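\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\mathfrak d}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jp}[1]{\langle #1\rangle}
\begin{document}

\title{\bf Stationary solutions to the full compressible Navier--Stokes--Korteweg system with large forces: existence, stability and exact decay rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
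\maketitle

\begin{abstract}
We construct stable stationary solutions to the full compressible Navier--Stokes--Korteweg system in $\R^3$, with external force, mass source and energy source, without assuming that the force is small. The force may have a potential part of arbitrary amplitude, and the pressure need not be monotone. Under an explicit condition on the capillary work, which is void when the interstitial working is retained in the model, stability holds if and only if a Schr\"odinger operator is positive. An unstable example shows that the condition cannot be omitted. In a sufficiently fast stream, arbitrary smooth compactly supported forces and energy sources are allowed. In each case we determine the exact rate of convergence to the stationary solution. The proof combines time-weighted Besov estimates with a Liouville theorem for the linearized system.
\end{abstract}

\section{Introduction}

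We consider a heat-conducting capillary fluid in $\R^3$ whose density $\rho>0$, velocity $v$ and temperature $\theta>0$ satisfy
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\rho_t+\nabla\cdot(\rho v)=G,\\
&\rho(v_t+v\cdot\nabla v)=\A v-\nabla P(\rho,\theta)+\kappa\rho\nabla\Delta\rho+\rho F-vG,\\
&C_V\rho(\theta_t+v\cdot\nabla\theta)+\theta P_\theta\nabla\cdot v
=\alpha\Delta\theta+\Psi(v)+\chi K(\rho):\nabla v+H+\big(\tfrac12|v|^2-C_V\theta\big)G,
\end{aligned}\right.
\end{equation}
with
\begin{equation}\label{ini}
Z:=(\rho,v,\theta)\to(\bar\rho,v_\infty,\bar\theta)\quad\text{as }|x|\to\infty,\qquad Z|_{t=0}=Z_0=(\rho_0,v_0,\theta_0).
\end{equation}
The mass source $G$, the force $F$ and the energy source $H$ depend only on $x$, and
\begin{gather*}
\A v=\mu\Delta v+(\mu+\mu')\nabla(\nabla\cdot v),\qquad
\Psi(v)=\mu'(\nabla\cdot v)^2+\tfrac\mu2|\nabla v+\nabla v^T|^2,\\
K(\rho)=\kappa\big(\rho\Delta\rho+\tfrac12|\nabla\rho|^2\big)I-\kappa\nabla\rho\otimes\nabla\rho,\qquad \nabla\cdot K(\rho)=\kappa\rho\nabla\Delta\rho .
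\end{gather*}
The parameter $\chi\in\{0,1\}$ selects the model. For $\chi=1$, \eqref{sys} is system (1.3) of Chen and Zhao \cite{CZ}. If the capillary energy and the interstitial working of Dunn and Serrin \cite{DS} are kept in the energy balance, the term $K:\nabla v$ disappears, which corresponds to $\chi=0$. The constants satisfy $\bar\rho,\bar\theta,\mu,\kappa,\alpha,C_V>0$ and $\frac23\mu+\mu'\ge0$. Of the pressure we only require that it be smooth and that $P_\rho(\bar\rho,\bar\theta)>0$.

Chen and Zhao proved that for $v_\infty=0$, $P_\rho,P_\theta>0$ and $(G,F,H)$ small in weighted Sobolev norms, there is a stationary solution which attracts small perturbations in $H^4\times H^3\times H^3$. They left the rate of convergence open. Our purpose is to remove the smallness of a large part of the data and to find the rate.

\medskip
\noindent{\bf Notations:} We write $\|\cdot\|$ for the $L^2$ norm, $\jp t=1+t$ and $\Omega_R=\{|x|<R\}$. The homogeneous Littlewood--Paley blocks \cite{BCD} of $u$ are $u_j=\dot\Delta_ju$, and $\Pi_J=\sum_{j\le J}\dot\Delta_j$. Throughout the paper we fix arbitrary numbers
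\[ r>\tfrac32,\qquad 1\le s_1<\tfrac32 . \]

\begin{Definition}
For $a<\frac32$ and $b\in\R$, $B^{a,b}$ is the space of distributions $u=\sum_ju_j$ with
\[\|u\|_{a,b}=\sup_{j\le0}2^{ja}\|u_j\|+\sup_{j>0}2^{jb}\|u_j\|<\infty .\]
For triples (scalar, vector, scalar) we put
\[X^s=B^{s,r+1}\times B^{s,r}\times B^{s,r},\qquad Y^s=B^{s-2,r-1}\times B^{s-2,r-2}\times B^{s-2,r-2},\]
and $X=X^{1/2}$, $Y=Y^{1/2}$.
\end{Definition}

These spaces increase with $s$. We have $X\subset L^4\cap L^\infty\cap\dot H^1$ and $X^{s_1}\subset L^\infty$, and $X$ admits the decay $|x|^{-1}$ of a Stokeslet. Time-dependent solutions are distributional solutions whose blocks are continuous in time with values in $L^2$.

\begin{Definition}
Let $h'(\rho)=P_\rho(\rho,\bar\theta)/\rho$. An \emph{equilibrium} is a function $\rho_e>0$ such that $\rho_e-\bar\rho\in\bigcap_kB^{\beta,k}$ for some $\beta\in(0,\frac12)$. Its \emph{potential} is $\phi=h(\bar\rho)-h(\rho_e)+\kappa\Delta\rho_e$.
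\end{Definition}

Thus $(\rho_e,0,\bar\theta)$ solves \eqref{sys} with $F=-\nabla\phi$ and $G=H=0$. We shall use the two conditions
\begin{gather}
\M:=-\kappa\Delta+h'(\rho_e)\ge c\quad\text{on }L^2\text{ for some }c>0,\label{S1}\\
\chi\,C_S\|K(\rho_e)\|_{L^3}<2\sqrt{\mu\alpha\bar\theta},\label{S2}
\end{gather}
where $C_S$ is the best constant in $\|u\|_{L^6}\le C_S\|\nabla u\|$. The large part $(F_e,H_e)$ of the data and the state $Z_e=(\rho_e,v_\infty,\bar\theta)$ will be of one of three kinds.
\begin{itemize}
\item[(I)] \emph{Large potential.} Here $v_\infty=0$, $\rho_e$ is an equilibrium satisfying \eqref{S1} and \eqref{S2}, and $(F_e,H_e)=(-\nabla\phi,0)$.
\item[(II)] \emph{Uniform stream.} Here $v_\infty\in\R^3$ is arbitrary, $\rho_e=\bar\rho$, and $(F_e,H_e)=0$.
\item[(III)] \emph{Large sources in a fast stream.} Here $(F_e,H_e)\in C_c^\infty$ is arbitrary, $\rho_e=\bar\rho$, and $|v_\infty|$ exceeds a threshold depending on $(F_e,H_e)$.
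\end{itemize}
The remaining part of the data is measured by
\[\dd=(1+|v_\infty|)^2\|G\|_{-3/2,\,r-1}+\|(F-F_e,H-H_e)\|_{-3/2,\,r-2}.\]

Our first theorem concerns the stationary problem.

\begin{Theorem}\label{T1}
In each of the cases {\rm(I)--(III)} there are $\epsilon_0,\epsilon_1,C>0$, independent of $v_\infty$, with the following property. If $\dd\le\epsilon_0$, then \eqref{sys} has exactly one stationary solution $Z^*=(\rho^*,v^*,\theta^*)$ with $\|Z^*-Z_e\|_X\le\epsilon_1$, and
\[\|Z^*-Z_e\|_X\le C(\dd+\eta).\]
Here $\eta=0$ in cases {\rm(I)} and {\rm(II)}, while $\eta=\eta(v_\infty)\to0$ as $|v_\infty|\to\infty$ in case {\rm(III)}.
\end{Theorem}

The second gives stability and the rate. The perturbation has to be small only in $X$.

\begin{Theorem}\label{T2}
In the setting of Theorem \ref{T1}, let $\|Z_0-Z^*\|_X\le\epsilon_0$. Then \eqref{sys}, \eqref{ini} has exactly one global solution with $\sup_t\|Z(t)-Z_e\|_X\le\epsilon_1$. If $Z_0-Z^*\in X^{s_0}$ with $s_0\in[-\frac32,\frac12]$ (which is always true for $s_0=\frac12$), then
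\begin{equation}\label{up}
\|Z(t)-Z^*\|_{X^s}\le C\jp t^{-\frac{s-s_0}2}\|Z_0-Z^*\|_{X^{s_0}},\qquad s_0\le s\le s_1 .
\end{equation}
If moreover $\liminf_{j\to-\infty}2^{js_0}\|(\rho_0-\rho^*)_j\|>0$, then for $s_0<s<s_1$ there are $c_1,c_2>0$ such that, for all large $t$,
\begin{equation}\label{two}
c_1t^{-\frac{s-s_0}2}\le\|Z(t)-Z^*\|_{\dot H^s}\le c_2t^{-\frac{s-s_0}2}.
\end{equation}
In particular, if $Z_0-Z^*\in L^1$ and $\int(\rho_0-\rho^*)\,dx\ne0$, the exact rate in $\dot H^s$ is $t^{-3/4-s/2}$.
\end{Theorem}

The third shows that neither \eqref{S1} nor \eqref{S2} can be omitted. Call an equilibrium \emph{stable} if, for $F=-\nabla\phi$ and $G=H=v_\infty=0$, every sufficiently small perturbation of $Z_e$ in $X$ produces a global solution satisfying \eqref{up} with $Z^*=Z_e$ and $s_0=\frac12$.

\begin{Theorem}\label{T3}
{\rm(i)} An equilibrium satisfying \eqref{S2} is stable if and only if \eqref{S1} holds. For $\chi=0$ this applies to every equilibrium.

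{\rm(ii)} For $\chi=1$ there are an ideal gas and an equilibrium with $\phi\in C_c^\infty$ which satisfies \eqref{S1} and is not stable. The linearized system has an exponentially growing solution.
\end{Theorem}

\begin{Remark}
For the ideal gas, every $\phi\in\bigcap_kB^{\beta,k}$ is the potential of an equilibrium satisfying \eqref{S1}; see Lemma \ref{Leq}. For $\chi=0$ there is therefore no restriction on its size. For $\chi=1$ the same lemma gives \eqref{S2} for any $\phi$ if $\kappa$ is small, and for $\phi(x/R)$ if $R$ is large. Condition \eqref{S1} also allows $\rho_e$ to cross a region where $P_\rho<0$.
\end{Remark}

\begin{Remark}
The data of \cite{CZ} are small in $H^4\times H^3\times H^3$ and have the form $\nabla\cdot U_1+U_2$ with $U_1\in L^{3/2,\infty}\subset\dot B^{-1/2}_{2,\infty}$ and $U_2\in L^1\subset\dot B^{-3/2}_{2,\infty}$. They fall under case (II) with $v_\infty=0$ and $r=3$. Taking $r$ near $\frac32$, we only need $F-F_e$ and $H-H_e$ small in $L^1\cap L^q$, and $G$ small in $L^1\cap W^{1,q}$, for some $q>\frac32$. We do not reprove the pointwise bounds or the dissipation integral of \cite{CZ}.
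\end{Remark}

\begin{Remark}
For $v_\infty=0$ some restriction on $\dd$ is needed. Let $F=G=0$ and let $H\in C_c^\infty$ be radial. A stationary solution which is unique in an $O(3)$-invariant class is radial. Hence $v=0$ and $\theta=\bar\theta+(-\alpha\Delta)^{-1}H$, which is not positive for a strong heat sink.
\end{Remark}

Let us compare these theorems with earlier work. For $\kappa=0$, stationary flows under small general forces were studied by Shibata and Tanaka \cite{ST} and by Qian and Yin \cite{QY}. Deguchi \cite{D1} obtained sharp rates in the barotropic case. In \cite{D2} he proved upper bounds of the form \eqref{two} for the Navier--Stokes--Fourier system with $G=H=0$ and a time-periodic force small in $\dot B^{-3/2}_{2,\infty}\cap\dot H^{k-1}$, $k\ge5$; see \cite{D3} for exterior domains. For $\kappa>0$, small potential forces were treated by Li \cite{Li}, small time-periodic forces by Tsuda \cite{Ts}, and the barotropic system with a force small in $\dot B^{-3/2}_{2,\infty}\cap\dot H^k$ by Ni, Wang, Zhang and Zhang \cite{NWZZ}. In all these papers the whole force is small, and case (II) is their natural analogue for \eqref{sys}.

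For $\kappa=0$, the study of large potential forces goes back to Matsumura and Padula \cite{MP} and, with a small nonpotential part, to Novotn\'y and Padula \cite{NP}. Nonconstant Korteweg equilibria in bounded domains, where there is a spectral gap, were studied by Kotschote \cite{Ko} and by Giga, Kajiwara and Tsuda \cite{GKT}. Condition \eqref{S1} is the whole-space form of the energetic stability and nondegeneracy assumed in \cite{GKT}. To our knowledge, cases (I) and (III) and Theorem \ref{T3} are new.

We now describe the proof. We use the momentum and the potential temperature as unknowns, so that every term which is critical at spatial infinity is a divergence. The choice of $\dot B^{1/2}_{2,\infty}$ and the time-weighted estimate for the constant coefficient system follow Deguchi \cite{D1,D2}, who builds on Yamazaki \cite{Y}. The main point is to carry this estimate over to a linearized operator with large coefficients. High frequencies are parabolic, thanks to the capillarity. At low frequencies the large coefficients cost only a local $L^2$ norm. In case (I) we remove that norm by compactness and a Liouville theorem for ancient solutions of infinite energy. In case (III) we remove it by using the speed of the stream. The stationary solution is then obtained as a long-time limit, as in Valli's stability method \cite{Va}.

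Two questions are not settled here. Potentials with a Newtonian tail $|x|^{-1}$ are not covered. Also, $\epsilon_0$ depends on $s_1$, and we make no claim about the rate at $s=\frac32$.

Section 2 contains the linear theory and the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section 3.

\section{Stationary problem}

Multiply $\theta P_\theta$ by a cutoff equal to one near the closure of $\rho_e(\R^3)\times\{\bar\theta\}$. Let $\Theta(\rho,\theta)$ be the value at $\bar\rho$ of the solution of $d\theta/d\rho=\theta P_\theta/(C_V\rho^2)$ through $(\rho,\theta)$. Near that set,
\[\Theta(\bar\rho,\theta)=\theta,\qquad\Theta_\theta>0,\qquad C_V\rho^2\Theta_\rho+\theta P_\theta\Theta_\theta=0 .\]
Put $m=\rho(v-v_\infty)$, $z=\rho(\Theta-\bar\theta)$ and $D_\infty=\partial_t+v_\infty\cdot\nabla$. Then \eqref{sys} becomes
\begin{align*}
&D_\infty\rho+\nabla\cdot m=G,\\
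&D_\infty m+\nabla\cdot(m\otimes m/\rho)+\nabla P=\A v+\nabla\cdot K(\rho)+\rho F-v_\infty G,\\
&D_\infty z+\nabla\cdot(zm/\rho)=\frac{\Theta_\theta}{C_V}\Big\{\alpha\Delta\theta+\Psi+\chi K:\nabla v+H+\big(\tfrac12|v|^2-C_V\theta\big)G\Big\}+(\rho\Theta_\rho+\Theta-\bar\theta)G .
\end{align*}
Set $W=(\rho-\bar\rho,m,z)$, $V=(W,\nabla\rho)$ and $S=(G,v_\infty G,|v_\infty|^2G,F,H)$. Since $\Theta_\theta\Delta\theta=\nabla\cdot(\Theta_\theta\nabla\theta)-\nabla\Theta_\theta\cdot\nabla\theta$, the system reads $W_t=\N(W;S)$, where
\begin{equation}\label{form}
\N(W;S)=-v_\infty\cdot\nabla W+\begin{pmatrix}G-\nabla\cdot m\\ \nabla\cdot\big(\mathsf a(V)+\mathsf b(V)\nabla V\big)+\mathsf c(V)[\nabla V,\nabla V]+\mathsf d(W)S\end{pmatrix}.
\end{equation}
The second row stands for the equations of $m$ and $z$. The functions $\mathsf a,\mathsf b,\mathsf c,\mathsf d$ are smooth and independent of $v_\infty$. We use them only near the values taken at $Z_e$ and extend them smoothly elsewhere.

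Let $W_e$ and $S_e$ correspond to $Z_e$ and $(0,F_e,H_e)$, and define
\[L_0=D_W\N(0;0),\qquad L=D_W\N(W_e;S_e).\]
In cases (I) and (II) put $\widetilde W=W_e$, so that $\N(\widetilde W;S_e)=0$. In case (III), where $W_e=0$, put $\widetilde W=-L_0^{-1}\N(0;S_e)$ and $\eta=\|\widetilde W\|_X$. We show in Lemma \ref{Leta} that $\eta\to0$. The unknown $U=W-\widetilde W$ satisfies
\begin{equation}\label{nl}
U_t=LU+g(U),\qquad g(U)=\N(\widetilde W+U;S)-LU .
\end{equation}
Constants in this section do not depend on $v_\infty$.

\subsection{Estimates for the variable coefficient terms}

\begin{Lemma}\label{Lprod}
Let $a_1,a_2,a<\frac32$, $a\ge\max(a_1+a_2,0)-\frac32$ and $(a_1+a_2,a)\ne(0,-\frac32)$. Let $b_1+b_2>0$, $b\le\min(b_1,b_2)$ and $b<b_1+b_2-\frac32$. Then $\|uw\|_{a,b}\le C\|u\|_{a_1,b_1}\|w\|_{a_2,b_2}$.
\end{Lemma}

\begin{proof}
Let both norms be one and use Bony's decomposition. By Bernstein's inequality, $\|\Pi_ju\|_{L^\infty}$ is at most $C2^{j(3/2-a_1)}$ for $j\le0$, and at most $C_\iota2^{j\max(0,3/2-b_1+\iota)}$ for $j>0$ and any $\iota>0$. The same holds for $w$ with $a_2,b_2$. This bounds the two paraproducts.

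The $j$-th block of the remainder is at most $C2^{3j/2}\sum_{k\ge j-4,\,|k'-k|\le1}\|u_k\|\|w_{k'}\|$. For $j>0$ the sum is $O(2^{-j(b_1+b_2)})$. For $j\le0$ it is $O(1+2^{-j(a_1+a_2)})$ if $a_1+a_2\ne0$, and $O(1+|j|)$ otherwise.
\end{proof}

In particular,
\begin{equation}\label{mult}
\|Au\|_{a,b}\le C\|A\|_{1/2,r}\|u\|_{a,b},\qquad-\tfrac32\le a<\tfrac32,\quad-\tfrac12<b\le r .
\end{equation}
We also use the standard composition estimate (\cite[Theorem 2.61]{BCD} and its proof): for smooth $\Gamma$,
\begin{equation}\label{comp}
\|\Gamma(u)-\Gamma(0)\|_{a,b}\le C(\|u\|_{L^\infty})\|u\|_{a,b},\qquad0<a<\tfrac32<b .
\end{equation}

Let $Z,Z'$ be close to $Z_e$ in $X$. By the mean value formula and \eqref{comp}, $W-W'$ is obtained from $Z-Z'$, and conversely, by multiplication with a matrix of the form constant plus $B^{1/2,r}$. The first components agree. Such a matrix is a multiplier of $B^{s,r}$ by \eqref{mult}, and of $\dot H^s$, $|s|<\frac32$, because $B^{1/2,r}\subset\dot B^{3/2}_{2,1}$. Hence
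\begin{equation}\label{equiv}
\|W-W'\|_{X^s}\simeq\|Z-Z'\|_{X^s}\ \ (-\tfrac32\le s<\tfrac32),\qquad\|W-W'\|_{\dot H^s}\simeq\|Z-Z'\|_{\dot H^s}\ \ (|s|<\tfrac32).
\end{equation}

Fix $\delta\in(0,\frac18)$, with $\beta<\frac12-2\delta$ in case (I). For $U=(\sigma,m,z)$ write $u=(U,\nabla\sigma)$, so that $\|U\|_{X^s}\simeq\|u\|_{s,r}$. We call $\V=\V^1+\V^2$ \emph{admissible} if
\[\V^1U=\big(0,\nabla\cdot(A_1u+A_2\nabla u+B_1u)\big),\qquad\V^2U=(0,B_2\nabla u+Eu),\]
with matrix-valued coefficients such that
\[|\V|:=\|(A_1,A_2)\|_{1/2,r}+\|(B_1,B_2)\|_{-1/2,r-1}+\|E\|_{-1/2-2\delta,r-2}<\infty .\]

\begin{Lemma}\label{Ladm}
An admissible operator satisfies
\begin{gather*}
\|\V^1U\|_{Y^s}\le C|\V|\|U\|_{X^s},\qquad s\in\{0,\tfrac12,s_1\},\\
\|\V^2U\|_{Y^{s_1}}\le C|\V|\|U\|_{X^{s_1}},\qquad\|\V^2U\|_{Y}\le C|\V|\|U\|_{X^{1/2+\delta}} .
\end{gather*}
\end{Lemma}

\begin{proof}
Let $u\in B^{s,r}$. Lemma \ref{Lprod} with $a_1=\frac12$ puts $A_1u$ and $B_1u$ in $B^{s-1,r-1}$, and \eqref{mult} does the same for $A_2\nabla u$. In $B_2\nabla u$ the low-frequency indices add up to $s-\frac32<0$, so the product is in $B^{-3/2,r-2}$. In $Eu$ they add up to $-\delta$ if $s=\frac12+\delta$, and to a number in $(0,s_1-\frac12)$ if $s=s_1$. The product is then in $B^{-3/2,r-2}$ and $B^{s_1-2,r-2}$, respectively.
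\end{proof}

\begin{Lemma}\label{Lnl}
{\rm(i)} The operator $L-L_0$ is admissible. For every $\iota>0$ it is a sum $\V_\iota+\V_c$ of admissible operators, where $|\V_\iota|\le\iota$ and $\V_c$ has coefficients in $C_c^\infty$. In case {\rm(III)} we can take $\V_\iota=0$ and $\V_cU=(0,EU)$.

{\rm(ii)} Let $\epsilon,\dd,\eta\le1$ and $\|U\|_X,\|U'\|_X\le\epsilon$. Then $\|g(0)\|_Y\le C(\dd+\eta)$, and $g(U)-g(U')=\V(U-U')$ for an admissible $\V$ with $|\V|\le C(\epsilon+\dd+\eta)$.
\end{Lemma}

\begin{proof}
By \eqref{form}, $D_W\N(W;S)-L_0$ has the admissible form with coefficients
\[A_i:\ \mathsf a'(V)-\mathsf a'(0),\ \mathsf b(V)-\mathsf b(0);\qquad B_i:\ \mathsf b'(V)\nabla V,\ \mathsf c(V)\nabla V;\qquad E:\ \mathsf c'(V)[\nabla V,\nabla V],\ \mathsf d'(W)S .\]
The product of two elements of $B^{-1/2,r-1}$ lies in $B^{-3/2,r-2}$. Together with \eqref{mult} and \eqref{comp}, this shows that the coefficients, measured by $|\cdot|$, are Lipschitz functions of $(W,S)$ on bounded subsets of $X\times B^{-1/2-2\delta,r-2}$. Integration along the segment from $U'$ to $U$ gives the second claim in (ii).

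In cases (I) and (II), $g(0)=\N(W_e;S)-\N(W_e;S_e)$, which is $O(\dd)$ in $Y$ by \eqref{mult}. In case (III),
\[g(0)=\big\{\N(\widetilde W;S)-\N(0;S)-L_0\widetilde W\big\}+\big\{\N(0;S)-\N(0;S_e)\big\}=O(\eta)+O(\dd).\]

Part (i) is immediate in cases (II) and (III). In case (I), the coefficients of $L-L_0$ satisfy $A_i\in B^{\beta,k}$ and $B_i,E\in B^{\beta-1,k}$ for all $k$. They therefore lie in $\dot H^{1/2}\cap\dot H^r$, $\dot H^{-1/2}\cap\dot H^{r-1}$ and $\dot H^{-1/2-2\delta}\cap\dot H^{r-2}$, respectively. In these spaces $C_c^\infty$ is dense.
\end{proof}

If $\V_c$ has coefficients supported in $\Omega_R$, the Fourier transform of $\V_cU$ is bounded on each bounded set by $C\|U\|_{L^2(\Omega_R)}$. Hence
\begin{equation}\label{loc}
\|\Pi_J\V_cU\|_Y\le C_J\|U\|_{L^2(\Omega_R)},\qquad\|\V_cU\|_Y\le C\|U\|_{X^{s_1}} .
\end{equation}

\subsection{Time-weighted theory for the linearized problem}

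Let $\rho_e$ be an equilibrium and $v_\infty=0$. In the variations $(\sigma,w,\vartheta)$ of $(\rho,v,\theta)$, the equation $U_t=LU$ is
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\sigma_t+\nabla\cdot(\rho_ew)=0,\\
&\rho_ew_t-\A w+\rho_e\nabla\M\sigma+\nabla(P_\theta\vartheta)=0,\\
&C_V\rho_e\vartheta_t-\alpha\Delta\vartheta+\bar\theta P_\theta\nabla\cdot w=\chi K(\rho_e):\nabla w,
\end{aligned}\right.
\end{equation}
where $P_\theta=P_\theta(\rho_e,\bar\theta)$. By \eqref{mult}, passing to these variables preserves the spaces $X^s$. Since $X^{-1/2}\subset H^{5/2}\times H^{3/2}\times H^{3/2}$, a solution bounded in $X^{-1/2}$ can be tested with $(\M\sigma,w,\vartheta/\bar\theta)$. This gives
\begin{equation}\label{en}
\frac{d\E}{dt}+\D=0,
\end{equation}
where
\begin{align*}
\E&=\frac12\int\Big(\sigma\M\sigma+\rho_e|w|^2+\frac{C_V\rho_e}{\bar\theta}\vartheta^2\Big)dx,\\
\D&=\mu\|\nabla w\|^2+(\mu+\mu')\|\nabla\cdot w\|^2+\frac\alpha{\bar\theta}\|\nabla\vartheta\|^2-\frac\chi{\bar\theta}\int\vartheta\,K(\rho_e):\nabla w\,dx .
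\end{align*}
Condition \eqref{S1} gives $\E\simeq\|\sigma\|_{H^1}^2+\|(w,\vartheta)\|^2$. Condition \eqref{S2} gives $\D\ge c\|\nabla(w,\vartheta)\|^2$.

On an interval $[0,T]$ we use two pairs of norms, $\tn U$ for solutions and $[f]$ for forcing terms.
\begin{itemize}
\item[(A)] Put $s_0=\frac12$, $\gamma=0$, $\tn U=\sup_t\|U\|_X$ and $[f]=\sup_t\|f\|_Y$.
\item[(B)] Let $s_0\in[-\frac32,\frac12]$ and $\gamma=\frac{s_1-s_0}2$. Put $\ell=0$ if $s_0\le0$ and $\ell=\frac12$ otherwise, and
\begin{align*}
\tn U&=\sup_t\big(\|U\|_{X^{s_0}}+\jp t^\gamma\|U\|_{X^{s_1}}\big),\\
[f]&=\sup_t\jp t^\gamma\|f\|_{Y^{s_1}}+\inf_{f=f^1+f^2}\sup_t\Big(\jp t^{\frac{\ell-s_0}2}\|f^1\|_{Y^\ell}+\jp t^{\frac{1/2+\delta-s_0}2}\|f^2\|_Y\Big).
\end{align*}
\end{itemize}
In (B), interpolation gives $\|U(t)\|_{X^s}\le C\jp t^{-(s-s_0)/2}\tn U$ for $s_0\le s\le s_1$. By Lemma \ref{Ladm}, for both pairs and any admissible family $\V(t)$,
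\begin{equation}\label{VU}
[\V U]\le C\sup_t|\V(t)|\;\tn U .
\end{equation}
Our goal is the following estimate.

\begin{Proposition}\label{Plin}
In cases {\rm(I)--(III)}, and for both pairs of norms, every solution of $U_t=LU+f$ on $[0,T]$ with $\tn U<\infty$ satisfies
\begin{equation}\label{main}
\tn U\le C\big(\|U(0)\|_{X^{s_0}}+[f]\big),
\end{equation}
with $C$ independent of $T$ and $s_0$.
\end{Proposition}

\subsubsection{Constant coefficients and high frequencies}

Let $\Lambda={\rm diag}((1-\Delta)^{1/2},1,1)$.

\begin{Lemma}\label{Lcc}
We have $|\Lambda e^{tL_0(\xi)}\Lambda^{-1}|\le Ce^{-ct|\xi|^2}$, and \eqref{main} holds with $L_0$ in place of $L$.
\end{Lemma}

\begin{proof}
The velocity $v_\infty$ only contributes the factor $e^{-itv_\infty\cdot\xi}$, so we may use \eqref{lin} with $\rho_e=\bar\rho$. Then \eqref{en} holds at each frequency, and
\[\frac d{dt}{\rm Re}\big(\hat w\cdot\overline{i\xi\hat\sigma}\big)\le-c|\xi|^2(1+|\xi|^2)|\hat\sigma|^2+C|\xi|^2|(\hat w,\hat\vartheta)|^2 .\]
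Adding a small multiple of this Kawashima-type term to $\E$ proves the first claim. Hence
\begin{equation}\label{duh}
\|\Lambda U_j(t)\|\le Ce^{-c4^jt}\|\Lambda U_j(0)\|+C\int_0^te^{-c4^j(t-\tau)}\|\Lambda f_j(\tau)\|\,d\tau .
\end{equation}
This gives (A) at once. It also gives (B) for $j>0$, because then $\int_0^t4^je^{-c4^j(t-\tau)}\jp\tau^{-\gamma}d\tau\le C\jp t^{-\gamma}$.

Let $j\le0$ and $y=4^j\jp t$, and normalize the right side of \eqref{main} to one. For a nearly optimal splitting of $f$,
\begin{equation}\label{f12}
2^{js_0}\int_0^t\|f_j^1\|\,d\tau\le Cy^{1-\frac{\ell-s_0}2},\qquad2^{js_0}\|f_j^2(\tau)\|\le Cy^{\frac{s_0+3/2}2}\jp\tau^{-1-\delta/2}\quad(\tau\le t).
\end{equation}
The first exponent of $y$ lies in $[\frac14,1]$ and the second in $[0,1]$. Thus $2^{js_0}\int_0^t\|f_j\|\,d\tau\le C(1+y)$.

Multiply \eqref{duh} by $2^{js_0}$. The initial term and the integral over $\tau\le t/2$ contribute at most $Ce^{-cy}(1+y)$. The integral over $\tau\ge t/2$ contributes at most $C(1+y)$, and also at most $Cy^{-\gamma}$ by the $Y^{s_1}$ bound. So $2^{js_0}\|U_j(t)\|\le C(1+y)^{-\gamma}$, which is (B).
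\end{proof}

The next lemma holds in cases (II) and (III) and for every equilibrium. It does not use \eqref{S1} or \eqref{S2}.

\begin{Lemma}\label{Lhf}
{\rm(i)} There is $J_0$ such that, for $j\ge J_0$, solutions of $U_t=LU+f$ satisfy \eqref{duh} with $\|\Lambda f_j\|$ replaced by $\|\Lambda f_j\|+2^{j(1-r)}\|U\|_{X^{s_1}}$.

{\rm(ii)} For $T<\infty$, $U(0)\in X$ and $f$ bounded in $Y$, there is a unique solution bounded in $X$ on $[0,T]$, and $\sup_t\|U\|_X\le C_T(\|U(0)\|_X+\sup_t\|f\|_Y)$.
\end{Lemma}

\begin{proof}
We prove (i) uniformly for the operators $L_\lambda=L_0+\lambda(L-L_0)$, $0\le\lambda\le1$. Up to terms of order at most one in $u=(U,\nabla\sigma)$, which occur only in the last two components,
\[(\partial_t-L_\lambda)U=\big(D_\infty\sigma+\nabla\cdot m,\ D_\infty m-a_1\A m-\kappa a_2\nabla\Delta\sigma,\ D_\infty z-a_3\Delta z\big).\]
The $a_i$ are convex combinations of $1/\rho_e$, $\rho_e$, $\alpha/(C_V\rho_e)$, respectively, with their limits at infinity. They are bounded below, and they are constant if $v_\infty\ne0$. All coefficients are bounded and have gradient in $\bigcap_kH^k$.

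Apply $\dot\Delta_j$ with $j\ge3$. The commutators and the lower order terms have $L^2$ norm at most $C2^{j(1-r)}\|U\|_{X^{s_1}}$. For $(1-\Pi_0)U$ this is the usual gain of one derivative in a commutator with a smooth coefficient. For $\Pi_0U$ it holds because the products involved have all derivatives of order at least two in $L^2$.

For a small $\iota>0$ let
\[e_j=\int\big(a_2^{-1}|m_j|^2+\kappa|\nabla\sigma_j|^2+\iota\,m_j\cdot\nabla\sigma_j+z_j^2\big)dx\simeq\|\Lambda U_j\|^2 .\]
In $e_j'$ the capillary contributions of the first two terms cancel. Viscosity and heat conduction give $-c4^j\|(m_j,z_j)\|^2$. The third term gives $-c\iota4^j\|\nabla\sigma_j\|^2+C\iota4^j\|m_j\|^2$. Terms in which a derivative falls on some $a_i$ are $O(2^je_j)$. For large $j$ we obtain
\[e_j'+c4^je_j\le C\big(\|\Lambda f_j\|+2^{j(1-r)}\|U\|_{X^{s_1}}\big)e_j^{1/2},\]
which proves (i).

For (ii), use (i) when $j>J$, and use \eqref{duh} with forcing $f+\lambda(L-L_0)U$ when $j\le J$. This yields
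\[\sup_t\|U\|_X\le C\big(\|U(0)\|_X+\sup_t\|f\|_Y\big)+C(2^{-J}+4^JT)\sup_t\|U\|_X .\]
Choose $J$ large and then $T$ small. The resulting a priori bound is uniform in $\lambda$, so solvability passes from $L_0$ to $L$ by the method of continuity. Iteration covers any finite interval.
\end{proof}

\subsubsection{A Liouville theorem}

\begin{Lemma}\label{Lliou}
In case {\rm(I)}, a solution of $U_t=LU$ on $(-\infty,0]$ which is bounded in $X^{s_1}$ vanishes.
\end{Lemma}

\begin{proof}
{\bf Step 1.} \emph{$U$ is bounded in $X$.} Let $\mathcal Rf(t)=\int_{-\infty}^te^{(t-\tau)L_0}f(\tau)\,d\tau$. By Lemma \ref{Lcc}, $\mathcal R$ maps $L^\infty Y^s$ to $L^\infty X^s$. Letting the initial time tend to $-\infty$ in each block gives
\[(I-\mathcal R\V_\iota)U=\mathcal R\V_cU .\]
The right side is bounded in $X$ by \eqref{loc}. For small $\iota$, the Neumann series of $(I-\mathcal R\V_\iota)^{-1}$ converges both on $L^\infty X^{s_1}$ and on $L^\infty X$. Hence $U\in L^\infty X$.

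{\bf Step 2.} \emph{$U$ is independent of $t$.} Let $\zeta\in C_c^\infty(0,1)$ and $U^k=\partial_t^k(U*_t\zeta)$, $k=1,2$. These are solutions bounded in $X$. Every term of $L_0U$ contains a derivative, and $(L-L_0)U$ is bounded in $Y$. So the low frequencies of $U_t$ are bounded in $\dot B^{-1/2}_{2,\infty}$, and the $U^k$ are bounded in $X^{-1/2}$.

By \eqref{en}, $\int_{-\infty}^0\D(U^k)\,dt<\infty$. Choose $t_n\to-\infty$ along which $\nabla(w^k,\vartheta^k)\to0$ in $L^2$ for both values of $k$. Interpolation with $\dot B^{-1/2}_{2,\infty}$ gives $(w^k,\vartheta^k)(t_n)\to0$ in $H^1$. Then $\sigma^2(t_n)=-\nabla\cdot(\rho_ew^1(t_n))\to0$ in $L^2$, and hence in $H^1$, since it is bounded in $H^2$. Thus $\E(U^2(t_n))\to0$.

The energy is coercive and nonincreasing, so $U^2=0$. Therefore $U*_t\zeta$ is affine in $t$ and bounded, hence constant. Since $\zeta$ is arbitrary, so is $U$.

{\bf Step 3.} \emph{A stationary solution in $X$ vanishes.} Put $q=\M\sigma$ and $p=\rho_eq+P_\theta\vartheta$. Then
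\[\nabla\cdot(\rho_ew)=0,\qquad\nabla p=\A w+q\nabla\rho_e .\]
We have $q\in B^{1/2,r-1}$ and $\nabla\rho_e\in B^{\beta-1,r}$, with $\frac12+\beta-1<0$. Lemma \ref{Lprod} gives $q\nabla\rho_e\in B^{-3/2,r-1}\subset\dot H^{-1}$. Hence $p\in L^2$, although $q$ and $\vartheta$ need not be in $L^2$.

We may now test the equation for $p$ with $w$, and the third equation of \eqref{lin} with $\vartheta/\bar\theta$, by approximation in $\dot H^1\cap L^4$. Indeed $q\in L^4$, $K(\rho_e)\in L^3$, and $\nabla\cdot w=-w\cdot\nabla\rho_e/\rho_e\in L^{4/3}$. Since
\[p\,\nabla\cdot w+q\nabla\rho_e\cdot w=P_\theta\vartheta\,\nabla\cdot w,\]
the sum of the two identities is $\D=0$. So $w=0$ and $\vartheta=0$. Then $\nabla q=0$, and thus $q=0$. Finally,
\[(h'(\bar\rho)-\kappa\Delta)\sigma=(h'(\bar\rho)-h'(\rho_e))\sigma\in L^2 .\]
Hence $\sigma\in H^2$, and \eqref{S1} gives $\sigma=0$.
\end{proof}

\subsubsection{Proof of Proposition \ref{Plin}}

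Case (II) is Lemma \ref{Lcc}. In the other cases put $I_0=\|U(0)\|_{X^{s_0}}+[f]$ and $n_R(U)=\sup_t\jp t^\gamma\|U(t)\|_{L^2(\Omega_R)}$.

{\bf Step 1.} \emph{Reduction to a local norm.} By Lemma \ref{Lhf}(i), the blocks $j>J$ contribute at most $CI_0+C2^{-J}\tn U$ to $\tn U$. For the others, apply Lemma \ref{Lcc} to $\Pi_{J+1}U$, with forcing $\Pi_{J+1}(f+\V_\iota U+\V_cU)$. By \eqref{VU} and \eqref{loc}, they contribute at most $CI_0+C\iota\tn U+C_{J,\iota}n_R(U)$. Fixing $J$ large and $\iota$ small, we get
\[\tn U\le CI_0+Cn_R(U)\]
with a fixed $R$. It remains to prove, for every $\iota'>0$, that
\begin{equation}\label{claim}
n_R(U)\le\iota'\tn U+C_{\iota'}I_0 .
\end{equation}
In case (III) we may assume that $|v_\infty|$ is large, depending on $\iota'$.

{\bf Step 2.} \emph{Case {\rm(I)}.} Suppose \eqref{claim} fails. Then there are solutions $U_n$, exponents $\gamma_n\in[0,\frac32]$ and times $t_n$ with
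\[\tn{U_n}=1,\qquad I_{0,n}\to0,\qquad\jp{t_n}^{\gamma_n}\|U_n(t_n)\|_{L^2(\Omega_R)}\ge\iota' .\]
Extend $U_n$ by $U_n(0)$ for negative times, and set $\widetilde U_n(t)=\jp{t_n}^{\gamma_n}U_n(t_n+t)$ for $t\le0$. After passing to a subsequence, either $t_n\to\infty$ or $t_n$ is bounded.

In both situations the following hold on every compact time interval. The $X^{s_1}$ norm of $\widetilde U_n$ has upper limit at most a constant independent of the interval. The derivative $\partial_t\widetilde U_n$ is bounded in $H^{-1}_{loc}$. The residual $(\partial_t-L)\widetilde U_n$ tends to zero in distributions.

By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges in $L^2_{loc}$, locally uniformly in time. The limit solves $U_t=LU$ on $(-\infty,0]$, is bounded in $X^{s_1}$, and is nonzero at $t=0$. This contradicts Lemma \ref{Lliou}.

{\bf Step 3.} \emph{Case {\rm(III)}.} For a new integer $J$ write $U=U'+U''$, where
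\[U''(t)=\int_0^te^{(t-\tau)L_0}\Pi_J\V_cU\,d\tau .\]
Since $\V_c$ is multiplication by a test function, $[(1-\Pi_J)\V_cU]\le C4^{-J}\tn U$. Lemma \ref{Lcc} gives $n_R(U')\le CI_0+C4^{-J}\tn U$. Fix $J$ so that $C4^{-J}\le\iota'/2$.

The kernel of $e^{tL_0}\Pi_J$ is $k(t,x-tv_\infty)$, where $k$ does not depend on $v_\infty$. By Lemma \ref{Lcc} and the Riemann--Lebesgue lemma, $|k|\le C\jp t^{-3/2}$ and $k(t,x)\to0$ as $|x|\to\infty$. Put $k_*(t)=\sup_{|x|\le2R}|k(t,x-tv_\infty)|$. Then
\[n_R(U'')\le C\tn U\,\sup_t\jp t^\gamma\int_0^tk_*(t-\tau)\jp\tau^{-\gamma}d\tau .\]
Fix $\gamma'$ with $\frac{s_1}2+\frac34<\gamma'<\frac32$, so that $\gamma'>\max(1,\gamma)$. The range $t-\tau\ge T_1$ contributes at most $CT_1^{\gamma'-3/2}$ to the supremum. The rest contributes at most $\jp{T_1}^{3/2}\int_0^{T_1}k_*\,dt$, which tends to zero as $|v_\infty|\to\infty$ by dominated convergence. Taking $T_1$ large and then $|v_\infty|$ large proves \eqref{claim}. \qed

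\subsection{Proof of Theorem \ref{T1}}

\begin{Lemma}\label{Leta}
In case {\rm(III)}, $\eta=\|\widetilde W\|_X\to0$ as $|v_\infty|\to\infty$.
\end{Lemma}

\begin{proof}
The function $\N(0;S_e)$ is in $C_c^\infty$ and does not depend on $v_\infty$. By Lemma \ref{Lcc}, $|\Lambda L_0(\xi)^{-1}\Lambda^{-1}|\le C|\xi|^{-2}$. So the blocks $j>J$ contribute $O(2^{-J})$ to $\eta$.

For $|\xi|\le2^{J+2}$ we have $L_0(\xi)=-iv_\infty\cdot\xi+O_J(|\xi|)$. Where $|v_\infty\cdot\xi|\ge|v_\infty|^{1/2}|\xi|$, it follows that $|L_0(\xi)^{-1}|\le C_J|v_\infty|^{-1/2}|\xi|^{-2}$ for large $|v_\infty|$. The remaining directions fill a fraction $|v_\infty|^{-1/2}$ of the sphere. Thus $2^{j/2}\|\widetilde W_j\|\le C_J|v_\infty|^{-1/4}$ for all $j\le J$.
\end{proof}

\begin{Proposition}\label{Pnl}
There is $\epsilon>0$ such that the following holds when $\dd+\eta$ is small enough.

{\rm(i)} If $\|U(0)\|_X$ is small enough, \eqref{nl} has a unique global solution with $\sup_t\|U\|_X\le\epsilon$. It satisfies $\sup_t\|U\|_X\le C(\|U(0)\|_X+\dd+\eta)$.

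{\rm(ii)} If two global solutions are bounded by $\epsilon$ in $X$ and their difference $D$ has $D(0)\in X^{s_0}$, $s_0\in[-\frac32,\frac12]$, then
\begin{equation}\label{diff}
\|D(t)\|_{X^s}\le C\jp t^{-\frac{s-s_0}2}\|D(0)\|_{X^{s_0}},\qquad s_0\le s\le s_1 .
\end{equation}
\end{Proposition}

\begin{proof}
Map $U$ to the solution of $\widehat U_t=L\widehat U+g(U)$ with the given initial value. It exists by Lemma \ref{Lhf}(ii). Apply Proposition \ref{Plin} with the norms (A), Lemma \ref{Lnl}(ii) and \eqref{VU}. On the ball of radius $\epsilon$ the map has Lipschitz constant $C(\epsilon+\dd+\eta)$, and the image of $0$ has norm at most $C(\|U(0)\|_X+\dd+\eta)$. The contraction principle gives (i).

In (ii), $D_t=LD+\V(t)D$ with $|\V(t)|\le C(\epsilon+\dd+\eta)$. Since $D_t-L_0D$ is bounded in $Y$, \eqref{duh} gives $\|D_j(t)\|\le C\|D_j(0)\|+Ct2^{3j/2}$ for $j\le0$. So the norm (B) of $D$ is finite on each $[0,T]$. By Proposition \ref{Plin} and \eqref{VU},
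\[\tn D\le C\|D(0)\|_{X^{s_0}}+C(\epsilon+\dd+\eta)\tn D .\]
Absorb the last term and let $T\to\infty$.
\end{proof}

Let $U$ be the solution with $U(0)=0$. Applying \eqref{diff} with $s_0=\frac12$ to $U(\cdot+\tau)-U$ gives
\[\|U(t+\tau)-U(t)\|_{X^{s_1}}\le C\jp t^{-\frac{s_1-1/2}2}\qquad\text{for all }\tau\ge0 .\]
Hence $U(t)$ converges in $X^{s_1}$ to some $U^*$. Taking the limit in each block gives $\|U^*\|_X\le C(\dd+\eta)$. By Lemmas \ref{Ladm} and \ref{Lnl}, $g(U(t))\to g(U^*)$ in $Y^{s_1}$. Letting $t\to\infty$ in
\[U(t+1)-U(t)=\int_t^{t+1}(LU+g(U))\,d\tau,\]
we find that $U^*$ is stationary.

The difference of two stationary solutions in the ball of radius $\epsilon$ is constant in time and decays by \eqref{diff}, so it is zero. We return to $Z$ by \eqref{equiv}, choosing first $\epsilon_1$, and then $\epsilon_0$ and the threshold in case (III). This proves Theorem \ref{T1}. \qed

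\medskip
We close this section by showing that case (I) contains potentials of any amplitude.

\begin{Lemma}\label{Leq}
Suppose that $h'>0$ on $[\rho_-,\rho_+]\subset(0,\infty)$, $\bar\rho\in[\rho_-,\rho_+]$, $\phi\in\bigcap_kB^{\beta,k}$, and $h(\rho_-)\le h(\bar\rho)-\phi\le h(\rho_+)$. Then $\phi$ is the potential of an equilibrium satisfying \eqref{S1}, and
\[\|K(\rho_e)\|_{L^3}\le C\kappa\big(\|\Delta\phi\|_{L^3}+\|\nabla\phi\|_{L^6}^2\big),\]
where $C$ depends only on $h$ and $\rho_\pm$.
\end{Lemma}

\begin{proof}
Modify $h$ outside $[\rho_-,\rho_+]$ so that $h'$ is positive on $\R$ and constant near $\pm\infty$. Put $\rho_1=h^{-1}(h(\bar\rho)-\phi)$. By \eqref{comp}, $\rho_1-\bar\rho\in\bigcap_kB^{\beta,k}$. The strongly monotone equation
\[-\kappa\Delta u+h(\rho_1+u)-h(\rho_1)=\kappa\Delta\rho_1\]
has a solution in $H^1$, which lies in every $H^k$ by elliptic regularity. Let $\rho_e=\rho_1+u$. The maximum principle gives $\rho_-\le\rho_e\le\rho_+$, and hence \eqref{S1}. Finally,
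\[\M\nabla\rho_e=-\nabla\phi,\qquad\M\Delta\rho_e=-\Delta\phi-h''(\rho_e)|\nabla\rho_e|^2,\]
and $\M^{-1}$ has norm at most $1/\min h'$ on each $L^p$.
\end{proof}

\section{Non-stationary problem}

\subsection{Proof of Theorem \ref{T2}}

Existence, uniqueness and \eqref{up} follow from Proposition \ref{Pnl} and \eqref{equiv}. Interpolation between $X^{s_0}$ and $X^{s_1}$ gives the upper bound in \eqref{two}.

For the lower bound let $D=U-U^*$, whose first component is $\sigma=\rho-\rho^*$. Constants may now depend on the solution and on $v_\infty$. We have $D_t=L_0D+f^1+f^2$, where $f^i=\V^i(t)D$ for a bounded admissible family $\V(t)$. By Lemma \ref{Ladm} and \eqref{diff}, the bounds \eqref{f12} hold. Moreover, the first component of $f^2$ is zero.

Let $y=4^j\jp t\le1$ and $\tau\le t$. At each frequency of the $j$-th block, \eqref{en} gives $\E'\ge-C4^j\E$, and $|L_0(\xi)|\le C2^j$. Therefore
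\[|e^{-\tau L_0(\xi)}|\le C,\qquad|e^{-\tau L_0(\xi)}-I|\le C\min(1,2^j\tau).\]
Take the first component of the identity
\[D_j(0)=e^{-tL_0}D_j(t)-\int_0^te^{-\tau L_0}(f^1_j+f^2_j)\,d\tau .\]
In the term containing $f^2$ we may replace $e^{-\tau L_0}$ by $e^{-\tau L_0}-I$. Then \eqref{f12} yields
\[2^{js_0}\|\sigma_j(0)\|\le C2^{js_0}\|D_j(t)\|+Cy^{1/4}+C\int_0^\infty\min(1,2^j\tau)\jp\tau^{-1-\delta/2}d\tau .\]
As $j\to-\infty$, the integral tends to zero and the left side stays above a positive constant.

Fix $y_0>0$ small, and for large $t$ choose $j$ with $y_0/4<y\le y_0$. Then $2^{js_0}\|D_j(t)\|\ge c$, so that
\[\|D(t)\|_{\dot H^s}\ge c2^{j(s-s_0)}\ge ct^{-\frac{s-s_0}2}.\]
By \eqref{equiv}, this proves \eqref{two}. For the last assertion take $s_0=-\frac32$. Then $L^1\cap X\subset X^{-3/2}$, and $2^{-3j/2}\|\sigma_j(0)\|$ tends to a positive multiple of $|\int\sigma(0)\,dx|$ as $j\to-\infty$. \qed

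\subsection{Proof of Theorem \ref{T3}}

{\bf Step 1.} \emph{Stability implies linear decay.} Let $\rho_e$ be stable and $U_0\in X$. Let $U^n$ be the solution of \eqref{nl} with $S=S_e$ and initial value $U_0/n$. Then $nU^n$ is bounded in $X$, uniformly in $n$ and $t$. Lemma \ref{Lnl}, whose proof does not use \eqref{S1} or \eqref{S2}, gives $ng(U^n)=O(1/n)$ in $Y$. By Lemma \ref{Lhf}(ii), $nU^n$ converges in $X$, locally uniformly in time, to the solution of $U_t=LU$ with $U(0)=U_0$. This solution inherits \eqref{up}. Thus, if $\rho_e$ is stable,
\begin{equation}\label{lindec}
\text{every solution of \eqref{lin} with data in $X$ tends to zero in }L^\infty .
\end{equation}

{\bf Step 2.} \emph{Proof of {\rm(i)}.} Sufficiency of \eqref{S1} is contained in Theorem \ref{T2}. Suppose that \eqref{S1} fails. The essential spectrum of $\M$ is $[h'(\bar\rho),\infty)$, so $\M$ has an eigenvalue $e\le0$ with an eigenfunction $\sigma_e\in\bigcap_kH^k$. Solve \eqref{lin} with data $(\sigma_e,0,0)$.

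If $e=0$, the solution is stationary, contradicting \eqref{lindec}. Let $e<0$. By \eqref{duh}, the solution is bounded in $X^{-1/2}$ on finite intervals. Hence \eqref{en} and \eqref{S2} give $\E(t)\le\E(0)<0$. But $\{h'(\rho_e)<0\}$ is a bounded set, so $\E(t)\ge-C\|\sigma(t)\|_{L^\infty}^2$. This again contradicts \eqref{lindec}.

{\bf Step 3.} \emph{Proof of {\rm(ii)}: a limit problem.} Fix $\mu,\mu',\kappa$, put $\nu=2\mu+\mu'$, and take
\[P=\rho\theta,\qquad\bar\rho=1,\qquad\bar\theta=\epsilon^2,\qquad C_V=\alpha=\epsilon,\qquad\rho_e=1+\epsilon\psi,\]
where $\psi\in C_c^\infty$ will be chosen below and $\epsilon>0$ is small. Then $\phi\in C_c^\infty$, and \eqref{S1} holds because $h'(\rho)=\epsilon^2/\rho$. Solutions $e^{\lambda t}(\sigma,w,\vartheta)$ of \eqref{lin} correspond to the kernel of
\[T_\epsilon(\lambda)(\sigma,w,\vartheta)=\begin{pmatrix}\lambda\sigma+\nabla\cdot(\rho_ew)\\ \lambda\rho_ew-\A w+\rho_e\nabla(\epsilon^2\sigma/\rho_e-\kappa\Delta\sigma)+\nabla(\rho_e\vartheta)\\ \lambda\rho_e\vartheta-\Delta\vartheta+\epsilon\rho_e\nabla\cdot w-\epsilon^{-1}K(\rho_e):\nabla w\end{pmatrix}.\]
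We regard this as an operator from $H^{k+3}\times H^{k+2}\times H^{k+2}$ to $H^{k+1}\times H^k\times H^k$, with an integer $k\ge r$. As $\epsilon\to0$ it converges in norm, locally uniformly in $\lambda$, to
\[T_0(\lambda)(\sigma,w,\vartheta)=\big(\lambda\sigma+\nabla\cdot w,\ \lambda w-\A w-\kappa\nabla\Delta\sigma+\nabla\vartheta,\ \lambda\vartheta-\Delta\vartheta-b\,\nabla\cdot w\big),\qquad b=\kappa\Delta\psi .\]

For ${\rm Re}\,\lambda>0$ we have $|\lambda^2+\nu\lambda|\xi|^2+\kappa|\xi|^4|\ge c_\lambda(1+|\xi|^4)$. So for $b=0$ the operator $T_0(\lambda)$ is an isomorphism: solve first for $\vartheta$, then for $\sigma$, then for $w$. The term $b\,\nabla\cdot w$ is compact. Thus $T_0$ is an analytic family of Fredholm operators of index zero on ${\rm Re}\,\lambda>0$.

For real $\lambda>0$, eliminating $w$ and $\vartheta$ shows that $T_0(\lambda)$ has a kernel if and only if there is $\sigma\in L^2\setminus\{0\}$ with
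\[\sigma=Q_\lambda(b\sigma),\qquad Q_\lambda(\xi)=\frac{\lambda|\xi|^2}{(\lambda^2+\nu\lambda|\xi|^2+\kappa|\xi|^4)(\lambda+|\xi|^2)} .\]
Such a $\sigma$ lies in every $H^k$. The other components are $w=-\lambda\nabla\Delta^{-1}\sigma$ and $\vartheta=-\lambda(\lambda-\Delta)^{-1}(b\sigma)$.

Take any $\psi\ne0$. Then $b$ is positive on an open set, and $Q_1^{1/2}$ has dense range. Hence the compact self-adjoint operator $Q_1^{1/2}bQ_1^{1/2}$ has a positive eigenvalue. Multiply $\psi$ by a constant so that this eigenvalue is one. Then $T_0(1)$ is not injective. On the other hand, $0\le Q_\lambda\le1/(\nu\lambda)$, so $T_0(\lambda)$ is invertible for large real $\lambda$.

{\bf Step 4.} \emph{The unstable eigenvalue persists.} By the analytic Fredholm theorem, there is a closed disc in ${\rm Re}\,\lambda>0$, centred at $1$, on whose boundary $T_0$ is invertible. For small $\epsilon$, $T_\epsilon$ is Fredholm of index zero on the disc, and its inverse is uniformly bounded on the boundary.

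Suppose that $T_\epsilon$ were invertible on the whole disc for a sequence $\epsilon\to0$. The maximum principle would bound $T_\epsilon(1)^{-1}$ uniformly, and $T_0(1)$ would be injective. Hence, for all small $\epsilon$, $T_\epsilon(\lambda)$ has a kernel at some point of the disc. The real or the imaginary part of the corresponding solution of \eqref{lin} has data in $X$ and grows exponentially. By \eqref{lindec}, $\rho_e$ is not stable. \qed

\end{document}
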